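\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}

\newcommand{\dv}{\operatorname{div}}
\newcommand{\li}[1]{\|#1\|_{L^\infty}}
\newcommand{\lt}[1]{\|#1\|_{L^2}}
\newcommand{\tor}{\mathbb T^d}

\begin{document}

\title[Sawtooth shears and non-uniqueness]{Sawtooth shears and
non-uniqueness for the advection-diffusion equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Cheskidov and Liu that a
divergence-free drift just outside $L^2_tL^\infty_x$ can produce, from
zero initial datum, a passive scalar that lies in every
$L^p_tL^\infty_x$, $p<\infty$, and whose energy diverges as $t\to0$.
At each dyadic scale, two explicit shears halve the frequency of a
cosine, and a pause lets diffusion damp the error. Changing the length
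of the pauses gives their other two examples: a bounded solution with an
initial energy jump, and a nonzero solution with drift in
$L^{2,\infty}_tL^\infty_x$. For drifts in the latter class, we also
extend their uniqueness theorem from $L^\infty_tL^2_x$ to $L^p_tL^2_x$
with $p$ large.
\end{abstract}

\maketitle

\section{Introduction}

Let $\tor=(\mathbb R/2\pi\mathbb Z)^d$, $d\ge2$, with normalized
Lebesgue measure, and consider the problem
\begin{equation}\label{adv}
\begin{cases}
\partial_t\rho+b\cdot\nabla\rho-\Delta\rho=0,\\
\dv b=0,\\
\rho|_{t=0}=0.
\end{cases}
\end{equation}
By a distributional solution we mean a function $\rho$ with
$\rho,b\rho\in L^1_{\rm loc}([0,\infty)\times\tor)$ such that
\begin{equation}\label{weak}
\int_0^\infty\!\!\int_{\tor}
\rho\,(\partial_t\varphi+b\cdot\nabla\varphi+\Delta\varphi)\,dx\,dt=0
\qquad\text{for all }\varphi\in C_c^\infty([0,\infty)\times\tor).
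\end{equation}
Solutions on $[0,T)$ are defined in the same way. When $b$ and $\rho$
are smooth for $t>0$, integration by parts gives
\begin{equation}\label{energy}
\lt{\rho(t)}^2+2\int_s^t\lt{\nabla\rho(\tau)}^2\,d\tau=\lt{\rho(s)}^2,
\qquad 0<s<t.
\end{equation}
A nonzero solution must therefore receive its energy at $t=0$, and the
question is how singular the drift has to be for this to happen.

Cheskidov and Liu \cite{CL} answered with three examples and a uniqueness
theorem. Their condition on the drift uses the functions
\[
G_A(s)=s^2\exp\!\left[-A\bigl(\log(e+s)\bigr)^{3/4}\right],\qquad A>0.
\]
Our purpose is to derive all three examples from one elementary
construction. The main one is \cite[Theorem~1]{CL}, which we prove with
additional pointwise bounds.

\begin{theorem}[Instantaneous blow-up]\label{main}
There are a divergence-free drift $b$ and a distributional solution
$\rho$ of \eqref{adv}, both in $C^\infty((0,\infty)\times\tor)$, such that
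\begin{equation}\label{orlicz}
\int_0^\infty G_A\bigl(\li{b(t)}\bigr)\,dt<\infty
\qquad\text{for all }A>0,
\end{equation}
and
\[
\rho\in\bigcap_{1\le p<\infty}L^p((0,\infty);L^\infty(\tor)),
\qquad \lim_{t\to0^+}\lt{\rho(t)}=\infty.
\]
In addition, for $0<t\le1$,
\[
\li{b(t)}\le Ct^{-1/2}\log^{20}(e/t),\qquad \li{\rho(t)}\le C\log(e/t).
\]
\end{theorem}

We have not tried to optimize the powers of the logarithm. The next
statement is \cite[Theorem~2]{CL}.

\begin{theorem}[Finite energy jump]\label{bounded}
There are a divergence-free drift $b$ satisfying \eqref{orlicz} and a
distributional solution $\rho$ of \eqref{adv}, both in
$C^\infty((0,\infty)\times\tor)$, such that
\[
\rho\in L^\infty((0,\infty)\times\tor)\cap L^2((0,\infty);H^1(\tor)),
\qquad \lim_{t\to0^+}\lt{\rho(t)}=1.
\]
\end{theorem}

The last statement contains \cite[Theorem~3]{CL}, where part (ii) is
proved for $w\in L^\infty_tL^2_x$.

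\begin{theorem}[Weak-$L^2$ drifts]\label{endpoint}
\leavevmode
\begin{enumerate}
\item[\rm(i)] \emph{Non-uniqueness.} There are a divergence-free drift
$b$ and a nonzero distributional solution $\rho$ of \eqref{adv}, both in
$C^\infty((0,\infty)\times\tor)$, such that \eqref{energy} holds and
\[
b\in L^{2,\infty}_tL^\infty_x\cap L^{2,\infty}_{t,x},\qquad
\rho\in\bigcap_{0<r\le\infty}L^{2,r}_tL^\infty_x,\qquad
b\rho\in L^1_tL^\infty_x.
\]
\item[\rm(ii)] \emph{Rigidity.} Let $0<K,T<\infty$ and
$\max\{4,16K^2\}<p<\infty$. Let $b$ be divergence free, with
$|\{t\in(0,T):\li{b(t)}>\lambda\}|\le K^2\lambda^{-2}$ for all
$\lambda>0$. Suppose that
\[
w\in L^p(0,T;L^2(\tor))\cap L^2_{\rm loc}((0,T);H^1(\tor))
\]
is a distributional solution of \eqref{adv} and that
\begin{equation}\label{ineq}
\lt{w(t)}^2+2\int_s^t\lt{\nabla w(\tau)}^2\,d\tau\le\lt{w(s)}^2
\end{equation}
for almost every $s\in(0,T)$ and all $t\in(s,T)$. Then $w=0$.
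\end{enumerate}
\end{theorem}

In this form, part (ii) shows that \eqref{orlicz} cannot be replaced by
$b\in L^{2,\infty}_tL^\infty_x$ in Theorem~\ref{main}.

\subsection{Comparison with Earlier Work}
\leavevmode

\medskip
\noindent\textbf{The $L^2_t$ threshold.}
For $b\in L^2_tL^\infty_x$, solutions in $L^\infty_tL^2_x$ are unique by
a result of Bonicatto, Ciampa, and Crippa \cite{BCC}. For each $q<2$,
Moerschell and Sorella \cite{MoSo} used stochastic flows to obtain two
bounded solutions with the same datum and a drift in $L^q_tL^\infty_x$.
Their drift acts too quickly for diffusion to interfere. For drifts of
low spatial integrability, non-uniqueness had been obtained by convex
integration \cite{MSz,MSa}.

\medskip
\noindent\textbf{Inverse cascades.}
Unmixing a scalar from infinite frequency, one dyadic scale at a time,
goes back to Depauw's example for the transport equation \cite{Dep}.
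The proof of Theorem~\ref{main} in \cite{CL} adapts the Navier--Stokes
cascade of Cheskidov, Dai, and Palasek \cite{CDP}. It sums an approximate
solution over super-geometric frequencies, estimates it with heat
commutators, and removes the error with a corrector, subject to seven
parameter inequalities. Theorem~\ref{endpoint}(i) requires a second pass
through that scheme, while Theorem~\ref{bounded} rests on the
quasi-self-similar mixer of Alberti, Crippa, and Mazzucato \cite{ACM}.
We use neither that scheme nor the mixer. We do borrow two steps from the
bounded-energy construction in \cite{CL}: the energy comparison with a
fast inviscid flow, and the limit of solutions started at times tending
to zero.

\medskip
\noindent\textbf{Transfer between Fourier modes.}
Toral automorphisms permute Fourier modes, a fact long used in
pulsed-diffusion models; see, for example, \cite{TC}. Our shears are
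smooth approximations of such maps. Alternating shears with smoothed
piecewise linear profiles appear in the work of Drivas, Elgindi, Iyer,
and Jeong \cite{DEIJ}. Closest to our iteration is Rowan's construction
of superexponentially decaying scalars \cite{Row}. He passes between pure
modes on alternating axes, and switches off the drift so that diffusion
favors the lowest mode present. He then cancels the remaining error by a
Newton scheme. For us it is enough to keep the error small, by the
invariant cone argument familiar from hyperbolic dynamics.

\subsection{Overview of the Construction}

The linear shear $(y,z)\mapsto(y,z+y)$ of the torus is the time-one map
of a bounded divergence-free field, because the displacement $y$ may be
reduced modulo $2\pi$ to a sawtooth. Two such shears give
\[
\cos z\ \longrightarrow\ \cos(z+y)\ \longrightarrow\ \cos y.
\]
With $y=2^kx_1$ and $z=2^{k+1}x_2$, this halves the frequency. We smooth
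the sawtooth and run the shears fast enough that the error, diffusion
included, is at most $\sigma_k^2$. We then switch off the drift for a
time $4^{-k}\sigma_k$. By symmetry, $\cos y$ is the only slowest mode
available to the solution. It is multiplied by $e^{-\sigma_k}$, and all
other modes by at most $e^{-4\sigma_k}$. Hence the errors do not
accumulate, and the amplitude at frequency $2^k$ is the exponential of a
quantity comparable to $\sum_{j<k}\sigma_j$. Taking $\sigma_k$ of order
$k^{-1}$, $k^{-2}$, and $1$ yields Theorems~\ref{main}, \ref{bounded},
and \ref{endpoint}(i), respectively.

\section{Settings}

It suffices to construct the examples for $d=2$, since they extend to
$\tor$ independently of the other variables. Indices of coordinates and
basis vectors are taken modulo $2$, so that $x_{k+2}=x_k$ and
$e_{k+2}=e_k$.

We use only the following classical facts about the equation
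$\partial_t\rho+b\cdot\nabla\rho=\Delta\rho$ with a smooth
divergence-free drift (see \cite{Fri}). A smooth datum has a unique
smooth solution. Its mean is constant, and its $L^2$ and $L^\infty$ norms
are nonincreasing. For a uniformly bounded family of solutions on an open
time interval, each derivative is uniformly bounded on compact
subintervals.

\subsection{A heat estimate}

For $k\ge0$, let $X_k$ be the space of smooth real functions $f$ on
$\mathbb T^2$ that have mean zero, satisfy $f(-x)=f(x)$, and have period
$2\pi/2^k$ in $x_k$ and period $2\pi/2^{k+1}$ in $x_{k+1}$. Then
\[
X_{k+1}\subset X_k,\qquad
\phi_k:=\sqrt2\cos(2^kx_k)\in X_k,\qquad \lt{\phi_k}=1.
\]

\begin{lemma}\label{heat}
Let $0<\sigma\le1$ and $H=e^{4^{-k}\sigma\Delta}$. Then
$H\phi_k=e^{-\sigma}\phi_k$, and for $f\in X_k$,
\[
\lt{Hf}\le e^{-\sigma}\lt f,\qquad \li{Hf}\le C\sigma^{-1/2}\lt f.
\]
If also $f\perp\phi_k$, then $\lt{Hf}\le e^{-4\sigma}\lt f$.
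\end{lemma}

\begin{proof}
The frequencies of $f$ have the form $2^k(me_k+2ne_{k+1})$ with
$(m,n)\in\mathbb Z^2\setminus\{0\}$, and $H$ multiplies the corresponding
coefficient by $e^{-\sigma(m^2+4n^2)}$. Since $f$ is even, the two modes
$(\pm1,0)$ add up to a multiple of $\phi_k$. All others have
$m^2+4n^2\ge4$. This gives the $L^2$ bounds. The $L^\infty$ bound follows
from Cauchy--Schwarz and
$\sum_{m,n}e^{-2\sigma(m^2+4n^2)}\le C/\sigma$.
\end{proof}

\subsection{Choice of parameters}

Fix $\gamma\in\{0,1,2\}$ and set
\[
\sigma_k=\frac1{6(k+1)^\gamma},\qquad
S_k=\sum_{0\le j<k}\sigma_j\le\frac k6.
\]
Theorem~\ref{main} corresponds to $\gamma=1$.

\subsection{Building Blocks}

\begin{proposition}\label{block}
For each $k\ge0$ there are a time $0<\tau_k\le4^{-k}\sigma_k$ and a
divergence-free field $b_k\in C_c^\infty((0,\tau_k)\times\mathbb T^2)$,
with $|b_k|\le C2^k\sigma_k^{-20}$, such that the solution operator
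$T_k:f(0)\mapsto f(\tau_k)$ of $\partial_tf+b_k\cdot\nabla f=\Delta f$
satisfies
\[
T_kX_k\subset X_k,\qquad \lt{T_k\phi_{k+1}-\phi_k}\le\sigma_k^2.
\]
\end{proposition}

\begin{proof}
Let $0<\mu\le\sigma_k$, to be fixed at the end, and let
$\tau_k=4^{-k}\mu^5$. Multiplying $y$ by an even cutoff on $(-\pi,\pi)$,
we obtain a smooth, odd, $2\pi$-periodic function $h$ with
\[
h(y)=y\ \text{ for }|y|\le(1-\mu)\pi,\qquad |h|\le\pi,\qquad
|h'|\le C/\mu.
\]
Thus $h(y)\equiv y\pmod{2\pi}$ outside a set $B\subset\mathbb T$ of
measure $\mu$. Choose smooth functions $\alpha,\beta:\mathbb R\to[0,1]$
that rise from $0$ to $1$, with $\alpha'$ supported in $(0,\tau_k/2)$,
$\beta'$ supported in $(\tau_k/2,\tau_k)$, and
$|\alpha'|+|\beta'|\le C/\tau_k$. Write $y=2^kx_k$ and
$z=2^{k+1}x_{k+1}$, and define
\[
b_k=2^{-k}\beta'(t)h(z)\,e_k-2^{-k-1}\alpha'(t)h(y)\,e_{k+1}.
\]
This field is divergence free and $|b_k|\le C2^k\mu^{-5}$. It is odd in
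$x$ and has the periods that define $X_k$. By uniqueness and conservation
of the mean, $T_kX_k\subset X_k$.

Since $b_k\cdot\nabla=\beta'h(z)\partial_y-\alpha'h(y)\partial_z$, the
function
\[
\Theta=\sqrt2\cos\Bigl(z+\alpha(t)\,h\bigl(y-\beta(t)h(z)\bigr)\Bigr)
\]
solves $\partial_t\Theta+b_k\cdot\nabla\Theta=0$. Indeed, it is a fixed
function of $z+\alpha(t)h(y)$ for $t\le\tau_k/2$, and a fixed function of
$(y-\beta(t)h(z),z)$ for $t\ge\tau_k/2$. We have $\Theta(0)=\phi_{k+1}$
and $|\nabla\Theta|\le C2^k\mu^{-2}$. At time $\tau_k$ the phase is
\[
z+h(y-h(z))\equiv z+y-h(z)\equiv y\pmod{2\pi},
\]
unless $y-h(z)\in B$ or $z\in B$. Each of these two sets has measure
$\mu$, so
\[
\lt{\Theta(\tau_k)-\phi_k}\le4\sqrt\mu.
\]

Now let $f$ solve the diffusive equation with $f(0)=\phi_{k+1}$. The
difference $v=f-\Theta$ satisfies $v(0)=0$ and
$\partial_tv+b_k\cdot\nabla v-\Delta v=\Delta\Theta$. Therefore
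\[
\frac d{dt}\lt v^2=-2\lt{\nabla v}^2-2\langle\nabla v,\nabla\Theta\rangle
\le\frac12\lt{\nabla\Theta}^2\le C4^k\mu^{-4},
\]
and $\lt{v(\tau_k)}^2\le C\mu$. Altogether,
$\lt{T_k\phi_{k+1}-\phi_k}\le C_0\sqrt\mu$ with an absolute constant
$C_0\ge1$. Take $\mu=C_0^{-2}\sigma_k^4$.
\end{proof}

Set
\[
t_k=\sum_{j\ge k}(\tau_j+4^{-j}\sigma_j)\le4^{-k},\qquad
I_k=[t_{k+1},t_k].
\]
With $b_k$ extended by zero, define
\[
b(t)=b_k(t-t_{k+1})\ \text{ for }t\in I_k,\qquad
b(t)=0\ \text{ for }t\ge t_0.
\]
Thus $I_k$ consists of the two shears followed by a pause of length
$4^{-k}\sigma_k$. The drift is divergence free, and it is smooth for
$t>0$ because it vanishes near each $t_k$. Note that
\begin{equation}\label{kt}
2^k\le t^{-1/2},\qquad k+1\le\log(e/t)\qquad\text{for }t\in I_k.
\end{equation}

\begin{proposition}\label{drift}
The drift vanishes for $t\ge1$, satisfies \eqref{orlicz}, and obeys
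\[
\li{b(t)}\le Ct^{-1/2}\log^{20\gamma}(e/t),\qquad 0<t\le1.
\]
\end{proposition}

\begin{proof}
We have $t_0\le1$, and the pointwise bound follows from
Proposition~\ref{block} and \eqref{kt}. Since $G_A(s)\le s^2$, the times
$t\le1$ with $\li{b(t)}\le t^{-1/4}$ contribute at most $2$ to the
integral in \eqref{orlicz}. With $u=\log(1/t)$, the remaining times
contribute at most
\[
C\int_0^\infty(1+u)^{40\gamma}e^{-A(u/4)^{3/4}}\,du<\infty.\qedhere
\]
\end{proof}

\section{Estimate for the Principal Mode}

\begin{lemma}[Iteration]\label{iteration}
Let $\rho$ solve $\partial_t\rho+b\cdot\nabla\rho=\Delta\rho$ on $I_k$,
with
\[
\rho(t_{k+1})\in X_{k+1},\qquad
\lt{\rho(t_{k+1})-a\phi_{k+1}}\le\sigma_{k+1}a
\]
for some $a>0$. Then $a':=\langle\rho(t_k),\phi_k\rangle$ satisfies
$a'\ge e^{-3\sigma_k}a$, and
\[
\rho(t_k)\in X_k,\qquad \lt{\rho(t_k)-a'\phi_k}\le\sigma_ka'.
\]
Furthermore,
\begin{equation}\label{step}
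\lt{\rho(t_k)}\le e^{-\sigma_k}\lt{\rho(t_{k+1})},\qquad
\li{\rho(t_k)}\le C\sigma_k^{-1/2}a'.
\end{equation}
\end{lemma}

\begin{proof}
Write $\sigma=\sigma_k$ and $f=T_k\rho(t_{k+1})\in X_k$, so that
$\rho(t_k)=Hf\in X_k$ with $H$ as in Lemma~\ref{heat}. Since $T_k$ is an
$L^2$ contraction and $\sigma_{k+1}\le\sigma$, Proposition~\ref{block}
gives
\[
\lt{f-a\phi_k}\le(\sigma+\sigma^2)a.
\]
For $\sigma\le1/3$ we have
$1-\sigma-\sigma^2\ge1-2\sigma+2\sigma^2\ge e^{-2\sigma}$. Applying
Lemma~\ref{heat} to the components of $f$ parallel and orthogonal to
$\phi_k$, we obtain
\begin{gather*}
a'\ge e^{-\sigma}(1-\sigma-\sigma^2)a\ge e^{-3\sigma}a,\\
\lt{\rho(t_k)-a'\phi_k}\le e^{-4\sigma}\sigma(1+\sigma)a
\le\sigma e^{-3\sigma}a\le\sigma a'.
\end{gather*}
The same lemma gives \eqref{step}, because
$\lt f\le\lt{\rho(t_{k+1})}\le2a\le4a'$.
\end{proof}

\section{Compactness and nontriviality}

\begin{proposition}\label{solution}
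There is a distributional solution
$\rho\in C^\infty((0,\infty)\times\mathbb T^2)$ of \eqref{adv}, of mean
zero, such that for all $k\ge0$,
\begin{equation}\label{bounds}
\lt{\rho(t_k)}\ge e^{S_k},\qquad
\sup_{t\ge t_k}\li{\rho(t)}\le C\sigma_k^{-1/2}e^{3S_k}.
\end{equation}
It satisfies $\li{\rho(t)}\le Ce^{-t}$ for $t\ge t_0$. If
$\sup_kS_k<\infty$, then $\rho$ is bounded.
\end{proposition}

\begin{proof}
\textbf{Passage to the Limit.}
Let $\rho^n$ be the solution on $[t_n,\infty)$ that starts from a
positive multiple of $\phi_n$. Lemma~\ref{iteration} applies successively
on $I_{n-1},\dots,I_0$. It shows that $\rho^n(t_k)\in X_k$ and
$a^n_k:=\langle\rho^n(t_k),\phi_k\rangle>0$ for $k\le n$. Choose the
multiple so that $a^n_0=1$. Then the lemma gives
\[
a^n_k\le e^{3S_k},\qquad 0\le k\le n.
\]
Since $\lt{\rho^n(t_0)}\ge1$, it follows from \eqref{step} and the
maximum principle that $\rho^n$ satisfies \eqref{bounds} for $k<n$,
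with $C$ independent of $n$.

By the interior estimates and Arzel\`a--Ascoli, a subsequence converges
with all derivatives on compact subsets of $(0,\infty)\times\mathbb T^2$.
The limit $\rho$ is a smooth solution for $t>0$, satisfies
\eqref{bounds}, and has $\rho(t_k)\in X_k$. For $t\ge t_0$ it is a
mean-zero solution of the heat equation, which gives the exponential
decay. The last assertion follows from
$|\rho^n|\le\li{a^n_n\phi_n}\le\sqrt2\,e^{3S_n}$.

\textbf{Initial Datum.}
By \eqref{bounds} and $S_k\le k/6$, we have
$|\rho|\le C(k+1)e^{k/2}$ on $I_k$. On the same interval
$|b|\le C(k+1)^{40}2^k$, and $|I_k|\le4^{-k}$. Since $\sqrt e<2$,
\begin{equation}\label{flux}
\int_0^{t_0}\bigl(1+\li{b(t)}\bigr)\li{\rho(t)}\,dt
\le C\sum_{k\ge0}(k+1)^{41}\Bigl(\frac{\sqrt e}2\Bigr)^k<\infty.
\end{equation}
For a test function $\varphi$, integration by parts gives
\[
\int_{t_k}^\infty\!\!\int_{\mathbb T^2}
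\rho\,(\partial_t\varphi+b\cdot\nabla\varphi+\Delta\varphi)\,dx\,dt
=-\langle\rho(t_k),\varphi(t_k)\rangle.
\]
All frequencies of $\rho(t_k)\in X_k$ have length at least $2^k$, so
\[
|\langle\rho(t_k),\varphi(t_k)\rangle|
\le2^{-k}\lt{\rho(t_k)}\lt{\nabla\varphi(t_k)}
\le C_\varphi(k+1)\Bigl(\frac{\sqrt e}2\Bigr)^k\to0.
\]
Together with \eqref{flux}, this proves \eqref{weak}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Take $\gamma=1$. The claims about $b$ are in Proposition~\ref{drift}.
Since $S_k=\frac16\log(k+1)+O(1)$, the first bound in \eqref{bounds}
gives $\lt{\rho(t_k)}\to\infty$. The energy is monotone by
\eqref{energy}, so $\lt{\rho(t)}\to\infty$ as $t\to0^+$. The second
bound and \eqref{kt} give
\[
\li{\rho(t)}\le C(k+1)\le C\log(e/t),\qquad t\in I_k.
\]
With the exponential decay for $t\ge t_0$, this places $\rho$ in
$L^p((0,\infty);L^\infty)$ for every finite $p$.
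\end{proof}

\section{The weak-$L^2$ and bounded-energy regimes}

\begin{proof}[Proof of Theorem~\ref{endpoint}\textup{(i)}]
Take $\gamma=0$. Proposition~\ref{drift} gives $|b|\le Ct^{-1/2}$, so
$b\in L^{2,\infty}_tL^\infty_x\cap L^{2,\infty}_{t,x}$. By
\eqref{bounds}, the solution is nonzero and
$|\rho|\le Ce^{k/2}\le C2^{4k/5}$ on $I_k$. Hence, by \eqref{kt} and the
decay for $t\ge t_0$,
\[
\li{\rho(t)}\le g(t):=Ct^{-2/5}e^{-t},\qquad t>0.
\]
The function $g$ is decreasing, and $t^{1/2}g(t)\in L^r(dt/t)$ for all
$0<r\le\infty$. Thus $\rho\in L^{2,r}_tL^\infty_x$ for these $r$. Finally,
$b\rho\in L^1_tL^\infty_x$ by \eqref{flux}, and \eqref{energy} holds by
smoothness.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{bounded}]
Take $\gamma=2$. Then \eqref{orlicz} holds by Proposition~\ref{drift},
and $\rho$ is bounded because $\sup_kS_k<\infty$. By \eqref{energy} and
the Poincar\'e inequality, $\rho\in L^2((0,\infty);H^1)$. The monotone
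function $\lt{\rho(t)}$ has a finite limit as $t\to0^+$, which is at
least $1$ by \eqref{bounds}. Divide $\rho$ by this limit.
\end{proof}

\section{Appendix}

It remains to prove the rigidity statement, which is independent of the
construction. As in \cite{CL}, we first control the low frequencies by
Duhamel's formula. We then close the estimate with a differential
inequality of Nash type.

\begin{proof}[Proof of Theorem~\ref{endpoint}\textup{(ii)}]
Let $E(t)=\lt{w(t)}$. By \eqref{ineq}, $E(t)\le E(s)$ for almost every
$s<t$. Hence
\[
M:=\sup_{0<t<T}t^{1/p}E(t)\le\|w\|_{L^p_tL^2_x}<\infty.
\]
Suppose that $M>0$. The decreasing rearrangement of $\li{b(\cdot)}$ is
at most $Ks^{-1/2}$. Since $p>4$, the Hardy--Littlewood rearrangement
inequality gives
\[
\int_0^t\lt{(bw)(s)}\,ds\le KM\int_0^ts^{-1/2-1/p}\,ds
\le4KMt^{1/2-1/p}.
\]
Testing the equation with Fourier modes, we find
$w(t)=-\int_0^te^{(t-s)\Delta}\dv(bw)(s)\,ds$ for almost every $t$. At
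these times $w(t)$ has mean zero and
$\|w(t)\|_{\dot H^{-1}}\le4KMt^{1/2-1/p}$. By interpolation,
\begin{equation}\label{interp}
E(s)^4\le16K^2M^2s^{1-2/p}\lt{\nabla w(s)}^2
\qquad\text{for almost every }s.
\end{equation}

Fix $t$ with $E(t)>0$, and for $0<s\le t$ let
\[
D(s)=E(t)^2+2\int_s^t\lt{\nabla w(\tau)}^2\,d\tau.
\]
This function is positive and locally absolutely continuous, and
$D\le E^2$ almost everywhere by \eqref{ineq}. So \eqref{interp} yields
\[
\Bigl(\frac1D\Bigr)'(s)=\frac{2\lt{\nabla w(s)}^2}{D(s)^2}
\ge\frac{s^{2/p-1}}{8K^2M^2}
\qquad\text{for almost every }s<t.
\]
Integrating over $(0,t)$, we get $E(t)^{-2}\ge p\,t^{2/p}/(16K^2M^2)$,
that is, $t^{1/p}E(t)\le4KM/\sqrt p$. Taking the supremum over $t$ gives
$M\le4KM/\sqrt p<M$, a contradiction. Therefore $M=0$ and $w=0$.
\end{proof}

\end{document}
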